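\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of Shami's dichotomy\\ for hypersimple theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ind}{\mathrel{\raisebox{0.2ex}{\ooalign{\hidewidth$\vert$\hidewidth\cr\raisebox{-0.9ex}{$\smile$}}}}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Lstp}{Lstp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Cb}{Cb}
\DeclareMathOperator{\SU}{SU}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\UU}{\mathcal{U}}

\begin{document}
\maketitle

\begin{abstract}
Shami proved that in a hypersimple theory with a projection-closed family of topologies, either
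some unbounded open set is almost internal in a given type of $SU$-rank 1, or all types internal in
that type are s-essentially 1-based. We give a short proof, which applies compactness at a single
point of least rank. The proof also bounds the rank of the open set, which the earlier argument did
only for countable languages.
\end{abstract}

\section{Introduction}
A simple theory is unidimensional if no two non-algebraic types are orthogonal. Answering a
question of Shelah, Hrushovski [H] showed that stable unidimensional theories are superstable. For
hypersimple theories, that is, simple theories with elimination of hyperimaginaries, the
corresponding question is whether unidimensionality implies supersimplicity. For countable
languages this was proved by Pillay [P] under a definability hypothesis, and by Shami [S1] in
general. A main step in [S1] is a dichotomy between a topological form of 1-basedness and the
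existence of an unbounded open set of finite rank. In [S2, Theorem 2.3] Shami strengthened the
dichotomy and extended it to arbitrary languages.

His proof, which is used again in [S5, Section 4], rests on the definability of the relation
$e\in\acl(\Cb(C/a))$. This relation is first shown to be open in an auxiliary topology $\tau^f_*$
[S1, Lemma 4.3]. Under a domination hypothesis it is then shown to be relatively Stone-open
[S2, Proposition 2.4]. Finally, that hypothesis is arranged by stratifying the given open set
according to the subtuples of a witness to internality. For countable languages, a further Baire
category argument bounds the rank of the resulting set [S2, Theorem 2.11].

The purpose of this note is to prove the dichotomy without that definability theorem, and so
without the auxiliary topology, domination or the stratification. We use a canonical base at one
point only, chosen to minimize a rank. Compactness then gives a single formula that defines the
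required set from the given one. The bound on the rank comes with it, in any language.

Several ideas are taken from Shami's work. The plan of projecting to an element of a canonical base,
and of obtaining internality from a Morley sequence, is that of [S1, S2]; our choice of least rank
takes the place of his maximal subtuple. In generalizing Buechler's dichotomy [B], he describes
certain Morley sequences by a partial type and applies compactness, in the case of a pair of
elements of a definable set of rank 1 [S3, Section 3]. A relative of Lemma \ref{closed}, for types
almost internal in a rank 1 formula, is in [S4, Section 4]. The observation added here is that
the partial type needs to describe Morley sequences only at the chosen point. At all other points
it is enough that it is consistent.

We assume the basic theory of forking, canonical bases and $SU$-rank, as in [W] and [HKP].
We work in a monster model $\CC$ of a complete theory $T$. Parameter sets are small, and are
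enumerated when convenient. We write $u\ind_C v$ for independence over $C$, omitting $C$ if it is
empty, and $u\equiv_C v$ for $\tp(u/C)=\tp(v/C)$.

\section{The dichotomy}
Throughout, $T=T^{eq}$ is hypersimple. So the canonical base $\Cb(u/C)$ of $\Lstp(u/C)$ may be
regarded as a set of elements of $\CC$, and algebraic closure may be used in place of bounded
closure. We identify $A$-invariant sets of finite tuples with subsets of the spaces $S_x(A)$. The
next two definitions come from [S1, S2].

\begin{definition}
A \emph{projection-closed family of topologies} $\Upsilon$ assigns to each finite tuple of variables
$x$ and each set $A$ a topology on $S_x(A)$ refining the Stone topology. The assignment is invariant
under automorphisms of $\CC$ and under renaming of variables. Open sets over $A$ remain open when
dummy variables are added, and $\exists y\,\UU(x,y)$ is open over $A$ whenever $\UU(x,y)$ is.
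\end{definition}

Fix such a family $\Upsilon$ and a partial type $p_0$ over $\emptyset$ of $SU$-rank 1. Recall that
$\tp(d/A)$ is \emph{$p_0$-internal} if $d\in\dcl(Bc)$ for some $B\supseteq A$ with $d\ind_A B$ and
some tuple $c$ of realizations of $p_0$. It is \emph{almost $p_0$-internal} if this holds with
$\acl$ for $\dcl$; for finite $d$ this makes $\SU(d/A)$ finite. An $A$-invariant set is almost
$p_0$-internal if all the types over $A$ of its elements are. It is \emph{unbounded} if one of these
types is non-algebraic, and has \emph{bounded finite $SU$-rank} if their ranks have a common finite
bound.

\begin{definition}
1) Let $E\subseteq A$. A type $p\in S(A)$ is \emph{s-essentially 1-based over $E$} (by means of
$\Upsilon$) if the following holds. Whenever $d$ is a finite tuple of realizations of $p$, and $\UU$
is an $\Upsilon$-open set over $Ad$ such that $a\ind_E A$ for all $a\in\UU$, the set
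$$\{a\in\UU \mid \Cb(a/Ad)\not\subseteq\acl(aE)\}$$
is nowhere dense in the Stone topology of $\UU$. If this is required only for type-definable $\UU$,
then $p$ is \emph{essentially 1-based over $E$}.

2) A type $p\in S(E)$ is \emph{analyzable in $p_0$ by s-essentially 1-based types} if there are
$a\models p$ and a sequence $(a_i\mid i\leq\alpha)$ in $\dcl(Ea)$, with $a_\alpha=a$, such that each
$\tp(a_i/Ea_{<i})$ is $p_0$-internal and s-essentially 1-based over $E$.
\end{definition}

Here is the dichotomy. Taking $E=\emptyset$ in (ii) and dropping the word ``bounded'' in (i) gives
[S2, Theorem 2.3].

\begin{theorem}\label{main}
Let $T$ be a hypersimple theory in a language of any size, $\Upsilon$ a projection-closed family of
topologies, and $p_0$ a partial type over $\emptyset$ of $SU$-rank 1. Then at least one of the
following holds.
\begin{enumerate}
\item[(i)] Over some small set there is an unbounded $\Upsilon$-open set that is almost
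$p_0$-internal and has bounded finite $SU$-rank.
\item[(ii)] For all $E\subseteq A$, every $p_0$-internal type in $S(A)$ is s-essentially 1-based
over $E$.
\end{enumerate}
In case (ii), every complete type whose non-algebraic extensions are all non-foreign to $p_0$ is
analyzable in $p_0$ by s-essentially 1-based types.
\end{theorem}

Apart from the forking calculus and the Lascar inequalities, we need only the following textbook
facts (see [W, Sections 3.3 and 3.4]).

\begin{fact}\label{basic}
\begin{enumerate}
\item[1)] Let $u$ be a possibly infinite tuple. Then $\Cb(u/C)\subseteq\acl(C)$, and for
$D\subseteq\acl(C)$ we have $u\ind_D C$ iff $\Cb(u/C)\subseteq\acl(D)$. Moreover,
$\Cb(u/C)\subseteq\dcl(I)$ for every infinite Morley sequence $I$ of $\Lstp(u/C)$.
\item[2)] The tuples whose type over $C$ is almost $p_0$-internal are closed under concatenation and
under algebraic closure over $C$. Extensions of almost $p_0$-internal types are almost
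$p_0$-internal, and so is any type that has an almost $p_0$-internal non-forking extension.
\item[3)] If $\tp(a/C)$ is not foreign to $p_0$, then $\tp(a'/C)$ is $p_0$-internal for some
$a'\in\dcl(Ca)\setminus\acl(C)$.
\end{enumerate}
\end{fact}

We begin with a semicontinuity property of the rank. Note that $u\notin\acl(v)$ is a type-definable
condition on $(u,v)$, even for infinite $v$: it is the conjunction of the formulas
$\neg(\varphi(u,v)\wedge\exists^{\leq m}w\,\varphi(w,v))$.

\begin{lemma}\label{closed}
Let $d$ be a finite tuple with $\tp(d/A)$ almost $p_0$-internal, and let $k<\omega$. Then the
condition
$$F_k(v):\qquad v\ind A\quad\text{and}\quad\SU(d/Av)\geq k$$
on a possibly infinite tuple $v$ of fixed sorts is type-definable over $Ad$.
\end{lemma}

\begin{proof}
The first clause says that $v$ satisfies no formula over $A$ that forks over $\emptyset$.

For the second, choose $B\supseteq A$ with $d\ind_A B$ and a tuple $c$ from $p_0$ with
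$d\in\acl(Bc)$, so that $c$ is as short as possible. A coordinate of $c$ outside $\acl(Bd)$ would be
independent from $d$ over $B$, as $p_0$ has rank 1, and could be moved into $B$. Hence $c$ and $d$
are interalgebraic over $B$. So for all $B'c'\equiv_{Ad}Bc$,
$$\SU(c'/B'v)=\SU(d/B'v)\leq\SU(d/Av).$$
Equality holds if we choose $B'\ind_{Ad}v$, since then $B'\ind_A dv$. Thus $\SU(d/Av)\geq k$ iff
there is $B'c'\equiv_{Ad}Bc$ such that some $k$ coordinates of $c'$ are algebraically independent
over $B'v$. This is type-definable over $Ad$, because finite disjunctions and existential
quantification preserve type-definability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first deduce the last assertion from (ii). Let $\tp(a/E)$ be the given type. As long as
$a\notin\acl(Ea_{<i})$, Fact \ref{basic}(3) provides $a_i\in\dcl(Ea)\setminus\acl(Ea_{<i})$ with
$\tp(a_i/Ea_{<i})$ $p_0$-internal. Since $\dcl(Ea)$ is small, we reach some $\alpha$ with
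$a\in\acl(Ea_{<\alpha})$, and we put $a_\alpha=a$. Algebraic types are $p_0$-internal, so (ii)
applies to every step.

Now suppose that (ii) fails for some $E\subseteq A$; we prove (i). After naming the elements of $E$
by constants we may assume $E=\emptyset$. (The set we construct is over a superset of $E$, so its
properties do not depend on these constants.) We then have a finite tuple $d$ with $\tp(d/A)$ almost
$p_0$-internal, and an $\Upsilon$-open set $\UU$ over $Ad$ whose elements are independent from $A$,
such that
$$X=\{a\in\UU\mid\Cb(a/Ad)\not\subseteq\acl(a)\}$$
is somewhere dense in the Stone topology of $\UU$. Intersecting $\UU$ with a formula over $Ad$, we
may assume that $X$ is non-empty and Stone-dense in $\UU$.

Choose $a^*\in X$ with $k=\SU(d/Aa^*)$ as small as possible. Then $F_k$ holds on $X$, and hence on
all of $\UU$ by Lemma \ref{closed}. Also choose
$$e^*\in\Cb(Ad/a^*)\setminus\acl(Ad).$$
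This is possible: $D=\Cb(Ad/a^*)$ satisfies $a^*\ind_D Ad$, so $D\subseteq\acl(Ad)$ would give
$\Cb(a^*/Ad)\subseteq\acl(D)\subseteq\acl(a^*)$, contrary to $a^*\in X$.

For a sequence $I=(A_id_i\mid i<\omega)$, consider the condition
$$\Sigma(a,I):\qquad I\text{ followed by }Ad\text{ is indiscernible over }a,\ \text{ and }F_k(aI).$$
It is type-definable over $Ad$ by Lemma \ref{closed}, and it has two further properties.

\medskip\noindent
(a) \emph{For every $a\in\UU$ there is $I$ with $\Sigma(a,I)$.} Take a Morley sequence over $a$ of
length $\omega+1$ with last term $Ad$, and let $I$ consist of the earlier terms. Then $I\ind_a Ad$.
Since $F_k(a)$ holds, we get $aI\ind A$ and $\SU(d/AaI)=\SU(d/Aa)\geq k$.

\medskip\noindent
(b) \emph{If $\Sigma(a^*,I)$, then $e^*\in\acl(I)$.} The first clause of $F_k(a^*I)$ gives
$I\ind_{a^*}A$. The second gives $I\ind_{a^*A}d$, because $\SU(d/Aa^*)=k$. Thus $I\ind_{a^*}Ad$. By
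indiscernibility, $I$ is a Morley sequence of $\Lstp(Ad/a^*)$, and Fact \ref{basic}(1) applies.

\medskip
By (b), no triple $(a,e,I)$ satisfies the three type-definable conditions $ae\equiv_{Ad}a^*e^*$,
$\Sigma(a,I)$ and $e\notin\acl(I)$. By compactness there are $\theta(x,y)\in\tp(a^*e^*/Ad)$ and
$n<\omega$ such that
\begin{equation}\tag{$*$}
\theta(a,e)\ \text{ and }\ \Sigma(a,I)\quad\Longrightarrow\quad e\in\acl(A_{<n}d_{<n}).
\end{equation}
As $e^*\in\acl(a^*)$, we may also assume that $\theta(a,e)$ implies $e\in\acl(a)$. Let
$$V=\{e\mid\theta(a,e)\text{ holds for some }a\in\UU\}.$$
Since $\Upsilon$ is projection-closed, $V$ is $\Upsilon$-open over $Ad$. It contains $e^*$, so it is
unbounded.

Finally let $e\in V$, as witnessed by $a\in\UU$, and take $I$ as in (a). From $aI\ind A$ and
indiscernibility we get $aA_{<i}\ind A_i$ for every $i$. By transitivity $a\ind A_{<n}$, and
therefore $e\ind A_{<n}$. Each $\tp(d_i/A_i)$ is a conjugate of $\tp(d/A)$, so it is almost
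$p_0$-internal. By $(*)$ and Fact \ref{basic}(2), the same follows in turn for $\tp(e/A_{<n})$, for
$\tp(e)$ and for $\tp(e/Ad)$. Likewise,
$$\SU(e/Ad)\leq\SU(e)=\SU(e/A_{<n})\leq\SU(d_{<n}/A_{<n})\leq n\cdot\SU(d/A).$$
So $V$ is as required in (i).
\end{proof}

The same proof applies when $p_0$ is replaced by an $\emptyset$-invariant family of types of
$SU$-rank 1, as in [S5, Theorem 4.4]. In Lemma \ref{closed} the coordinates of $c$ then realize
members of the family over $B$, and all we use is that they have rank at most 1 over $B$.

We close with the consequences drawn in [S2]. The first is [S2, Theorem 2.11], now without the
countability assumptions and without the extra hypothesis on $\Upsilon$ made there.

\begin{corollary}
Theorem \ref{main} remains true if the set in (i) is required to be type-definable and
``s-essentially'' is replaced by ``essentially'' throughout.
\end{corollary}

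\begin{proof}
In the proof above $\UU$ is now type-definable, and hence so is $V$.
\end{proof}

The \emph{forking topology} $\tau^f$ on $S_x(A)$ has as a basis the sets
$\{a\mid\varphi(a,y)\text{ forks over }A\}$, for $\varphi(x,y)\in L(A)$. The theory \emph{has PCFT}
if these topologies form a projection-closed family. The remaining applications use the following
results, which played no part in the proof of Theorem \ref{main}.

\begin{fact}\label{forking}
\begin{enumerate}
\item[1)] {\rm [S0, Proposition 2.13]} If $V$ is an unbounded $\tau^f$-open set over $A$ of bounded
finite $SU$-rank, then for some $B\supseteq A$ the set $V\cup\acl(B)$ contains a $B$-definable set
of $SU$-rank 1.
\item[2)] {\rm [S1, Section 3]} A hypersimple unidimensional theory has PCFT. It is supersimple if,
over some set, it has an unbounded $\tau^f$-open set all of whose elements have ordinal $SU$-rank.
\end{enumerate}
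\end{fact}

Part 1) of the next corollary extends [S2, Corollary 2.13] to arbitrary languages, with
s-essential in place of essential 1-basedness. Part 2) is Shami's conclusion for unidimensional
theories.

\begin{corollary}
\begin{enumerate}
\item[1)] If $T$ has PCFT, then either some definable set of $SU$-rank 1 is almost $p_0$-internal,
or Theorem \ref{main}(ii) holds for $\Upsilon=\tau^f$.
\item[2)] Let $T$ be unidimensional. Suppose that some $p\in S(A)$ is internal in a partial type over
$A$ of $SU$-rank 1, and is not s-essentially 1-based over $A$ by means of $\tau^f$. Then $T$ is
supersimple.
\end{enumerate}
\end{corollary}

\begin{proof}
1) If (ii) fails, apply Fact \ref{forking}(1) to the set $V$ given by (i). Every element of
$V\cup\acl(B)$ has almost $p_0$-internal type over $B$.

2) Name $A$ by constants. By Fact \ref{forking}(2), Theorem \ref{main} applies to $\tau^f$. As (ii)
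fails, there is an unbounded $\tau^f$-open set of finite $SU$-rank, and Fact \ref{forking}(2) gives
supersimplicity.
\end{proof}

\end{document}
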